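# Bogomolov instability and big flags on arithmetic varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Moriwaki's instability theorem from arithmetic surfaces to arithmetic varieties of any dimension, with a conclusion that involves no choice of polarization. If the discriminant of a Hermitian vector bundle is uniformly negative, then the bundle has a weighted flag whose destabilizing class is big, with an optimal lower bound. In higher dimension the flag cannot always be replaced by one subsheaf. We also give a necessary and sufficient condition for such a flag to exist, in terms of the fibers at algebraic points.

## 0. Introduction

For a Hermitian vector bundle $\bar E$ of rank $r\ge 2$, put
$$\hat\delta(\bar E)=\frac{r-1}{2r}\hat c_1(\bar E)^2-\hat c_2(\bar E).$$
Moriwaki [Mo2] proved the following arithmetic form of a theorem of Bogomolov [Bo]. If $\hat\delta(\bar E)$ has positive degree on a regular arithmetic surface, then $\hat c_1(\bar F)/\operatorname{rk}F-\hat c_1(\bar E)/r$ lies in the positive cone
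$$\hat C_{++}=\{\xi\mid \xi^2>0,\ \deg_K\xi>0\}$$
for some saturated subsheaf $F$. (His statement for torsion free sheaves follows by taking double duals.) Naumann [Na] added a lower bound for the square of this class. The class is big, so $F$ destabilizes $\bar E$ for all polarizations at once.

Earlier results in higher dimension refer to a fixed polarization. They include the Bogomolov–Gieseker inequality [Mo3], its recent extensions by Gao [Ga] and Zhang [Zh2], and an instability theorem in rank two [Mo4, Theorem 6.2]. Our aim is to obtain a big destabilizing class in every rank and dimension, and to decide exactly when one exists.

Let $K$ be a number field. An *arithmetic variety* is an integral scheme, flat and projective over $O_K$, whose generic fiber is smooth, geometrically connected and of positive dimension. Fix an arithmetic variety $X$ with $\dim X_K=d$, a Hermitian vector bundle $\bar E$ of rank $r\geq2$ on $X$, and the class $H$ of an ample Hermitian line bundle. A *model* is a birational morphism $X'\to X$ of arithmetic varieties.

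Let $E_\eta$ be the fiber of $E$ at the generic point. A non-zero subspace $F\subseteq E_\eta$ extends to a subbundle on some model. We give it the induced metric and set
$$\hat d(F)=\frac{\hat c_1(\bar F)}{\operatorname{rk}F}-\frac{\hat c_1(\bar E)}{r}.$$
A *weighted flag* $F_\bullet$ is a chain $0\ne F_1\subsetneq\dots\subsetneq F_l=E_\eta$ with real weights $w_i\ge0$ of sum $1$. Its class is $\hat d(F_\bullet)=\sum w_i\hat d(F_i)$.

Finally, let $c>0$ be a rational number such that, for $1\le k\le r$,
$$\frac{\hat c_1(\bar Q_k)}k-\frac{\hat c_1(\bar E)}r+cH\quad\text{is nef},\tag{0.1}$$
where $\bar Q_k$ is the universal quotient on the Grassmann bundle of rank $k$ quotients of $E$. Every large $c$ has this property. Our first result is the following.

**Theorem A.** *Suppose that there is $\epsilon>0$ with*
$$\hat\delta(\bar E)\cdot A^{d-1}\ \ge\ \epsilon\, H^2\cdot A^{d-1}\tag{0.2}$$
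*for every ample class $A$ on every model. Then there is a weighted flag $F_\bullet$ such that*
$$\hat d(F_\bullet)-\frac{2\epsilon}{rc}\,H$$
*is pseudo-effective. In particular, $\hat d(F_\bullet)$ is big.*

*If $d=1$ and $X$ is regular, then there is a saturated subsheaf $F\subset E$, with $F_K$ a term of the Harder–Narasimhan filtration of $E_K$, such that*
$$\frac{\hat c_1(\bar F)}{\operatorname{rk}F}-\frac{\hat c_1(\bar E)}r-tH\in\hat C_{++}\qquad\text{for }0\le t<\frac{2\epsilon}{rc}.$$

For $d=1$ the hypothesis just says that $\hat\delta(\bar E)$ has positive degree, and the case $t=0$ gives Moriwaki's theorem. In general, (0.2) holds as soon as $\hat\delta(\bar E)-\epsilon H^2$ has non-negative degree on all arithmetic surfaces mapping to $X$ and meeting a fixed dense open set (Corollary 3.3).

The bound $2\epsilon/(rc)$ is attained on every $X$ and in every rank. Positivity of the left side of (0.2) without a uniform $\epsilon$ is not enough. Moreover, the statement with one subspace in place of a flag is false in general, although it clearly follows when $r=2$. These three assertions are proved in §5.

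The second result identifies the best possible flag for an arbitrary $\bar E$. At a closed point $x\in X_K$, the fiber $\bar E_x$ is a Hermitian lattice over the integers of $K(x)$. We divide all arithmetic degrees over $K(x)$ by $[K(x):\mathbb Q]$, and set
$$\nu(x)=\hat\mu_{\max}(\bar E_x)-\hat\mu(\bar E_x).$$
Thus $\nu(x)\ge0$, with equality exactly when $\bar E_x$ is semistable. Let $h_H(x)>0$ be the height of $x$.

**Theorem B.** *With $U$ running over the dense open subsets of $X_K$,*
$$\sup_U\ \inf_{x\in U}\frac{\nu(x)}{h_H(x)}=\max\{t\in\mathbb R\mid \hat d(F_\bullet)-tH\text{ is pseudo-effective for some weighted flag }F_\bullet\}.$$
*In particular, the maximum exists.*

By a *polarization* we mean a real valued linear form $\alpha$ on the classes of Hermitian $\mathbb Q$-line bundles on all models, non-negative on effective classes, with $\alpha(H)=1$. We call $\bar E$ *$\alpha$-semistable* if $\alpha(\hat d(F))\le0$ for all $F$.

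**Corollary C.** *The following are equivalent.*

1. *Some weighted flag has a big class.*
2. *There is no polarization $\alpha$ for which $\bar E$ is $\alpha$-semistable.*
3. *For some $t>0$, we have $\nu(x)\ge t\,h_H(x)$ on a dense open subset of $X_K$.*

Theorem B is a higher rank counterpart of the relation between the essential minimum and pseudo-effectivity of a line bundle, due to Ballaÿ [Ba] and Qu–Yin [QY]. Weighted flags are suggested by the invariant theory of [Bo] and [Ke]. Other borrowed ideas are credited where they are used.

§1 collects the facts we need on positivity, flags and heights. §2 treats surfaces. In §3 we construct points at which all subspaces of large slope come from one finite set of subspaces of $E_\eta$. The main results are proved in §4, and §5 contains the examples.

## 1. Preliminaries

### 1.1. Classes on models

All metrics are smooth and invariant under complex conjugation. A Hermitian line bundle $\bar L$ is *nef* if its curvature is semipositive and its degree on every one-dimensional integral closed subscheme is non-negative. It is *ample* if $L$ is ample, its curvature is positive, and $H^0(mL)$ is generated by sections of sup norm $<1$ for all large $m$.

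Put $V=\varinjlim\widehat{\operatorname{Pic}}(X')\otimes\mathbb Q$, the limit being taken over all models. Elements of $V$ are called *classes*. We write $M\ge0$, and call $M$ *effective*, if a positive multiple of $M$ has a non-zero section of sup norm $\le1$ on some model. The height $h_M$ is defined on a dense open subset of $X_K$. If $M\ge0$, then $h_M\geq0$ on a smaller such subset. Let $\mathbf 1$ be the trivial bundle with $\|1\|=e^{-1}$, so that $h_{\mathbf 1}=1$. Intersection numbers are written as products.

We use the following known results.

**(1.1.1)** ([Zh1], [Mo5, §2]) Ample classes on a model are nef, and they span all classes on that model. An ample class stays ample after adding a nef class, or a small multiple of any class, on the same model. It also stays ample under a finite pull-back that is a closed immersion on generic fibers. If $P_1,\dots,P_d$ are nef and $M$ is nef or effective, then $M\cdot P_1\cdots P_d\ge0$.

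**(1.1.2)** (Yuan's inequality [Yu1]) If $P$ and $Q$ are nef, then
$$\widehat{\operatorname{vol}}(P-Q)\ge P^{d+1}-(d+1)P^d\cdot Q.$$

**(1.1.3)** (Fujita approximation [Che], [Yu2]) If $\widehat{\operatorname{vol}}(M)>v\ge0$, then there is a nef $P\in V$ with $P\le M$ and $P^{d+1}>v$.

**(1.1.4)** ([Mo6, Theorem 2.1]) On a regular arithmetic surface, $\widehat{\operatorname{vol}}(M)\ge M^2$ if $\deg_KM\ge0$.

A class of positive volume is effective. So (1.1.2) shows that a nef class $P$ satisfies $P+aH\ge0$ for all rational $a>0$, and
$$P\le aH\qquad\text{for rational }a>(d+1)\,P\cdot H^d/H^{d+1}.\tag{1.1.5}$$
Hence every class lies between two multiples of $H$.

A real combination $\sum a_iM_i$ is *pseudo-effective* if, for each rational $a>0$, we have $\sum a_i'M_i+aH\ge0$ for all rational $a_i'$ near $a_i$. It is *big* if it is pseudo-effective after subtracting a positive multiple of $H$. These agree with the usual notions [Yu1]. We fix a rational $c_0>0$ such that $H-c_0\mathbf 1$ is nef.

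Chern numbers of Hermitian bundles are defined on any arithmetic variety $Y$, regular or not, and are invariant under birational pull-back [GS, §2.4]. Let $\beta$ be a homogeneous polynomial of degree $\dim Y_K$ in arithmetic Chern classes, with Chern form $\omega(\beta)$. Let $A$ be the class of a Hermitian line bundle, and $s$ a section of $mA$ whose divisor $Z$ is prime, horizontal and generically smooth. Then
$$m\,(\beta\cdot A)_Y=(\beta)_Z-\int_{Y(\mathbb C)}\log\|s\|\;\omega(\beta)\tag{1.1.6}$$
(see [GS], [Mo3]).

### 1.2. Weighted flags

On a Grassmann bundle of $E$, the line bundle $\det\bar Q_k$ is relatively ample and has positive curvature along the fibers. So for large $c$ the class in (0.1) has ample underlying bundle and positive curvature, and its height is bounded below. Increasing $c$ further makes it nef.

Fix an integer $c_1>0$ with $\hat c_1(\bar E)/r\ge-c_1H$, and homomorphisms $\phi_1,\dots,\phi_r:E\to H^{\otimes c_1}$ of norm $\le1$ that are generically independent. The norm condition is achieved by multiplying by a power of a section of sup norm $<1$. If $F$ has rank $k$, some $\phi_I=\bigwedge_{i\in I}\phi_i$ with $\#I=k$ is non-zero on $\det F$, and it has norm $\le1$. Therefore
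$$\hat d(F)\le2c_1H\qquad\text{for all }F.\tag{1.2.1}$$

The next lemma rests on the usual supermodularity of the degree (cf. [St]).

**Lemma 1.2.2.** *If $M$ is a rational convex combination of classes $\hat d(F)$, then $M\le\hat d(F_\bullet)$ for a flag with rational weights.*

*Proof.* Work on a model where $F$, $G$, $F\cap G$ and $F+G$ are subbundles. The map $F/(F\cap G)\to(F+G)/G$ is generically bijective and has norm $\le1$. Its determinant gives
$$\hat c_1(\bar F)+\hat c_1(\bar G)\le\hat c_1(\overline{F\cap G})+\hat c_1(\overline{F+G}).$$
Write $M+\hat c_1(\bar E)/r=\sum_j\hat c_1(\bar G_j)\big/\sum_j\operatorname{rk}G_j$, with repetitions allowed. Replace an incomparable pair of the $G_j$ by its intersection and its sum. This does not decrease the numerator, preserves the denominator, and strictly increases $\sum(\operatorname{rk}G_j)^2$. After finitely many steps we have a chain. ∎

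We set
$$\tau=\sup\{t\in\mathbb Q\mid \hat d(F_\bullet)\ge tH\text{ for a flag with rational weights}\}.$$
The trivial flag and (1.2.1) show that $0\le\tau\le2c_1$.

### 1.3. Algebraic numbers of bounded height

Let $h$ denote the absolute logarithmic Weil height.

**Lemma 1.3.1.** *Given $K$, $N$ and $B$, there is a finite set of $K$-hyperplanes of $\mathbb P^{N-1}$ with the following property. Every algebraic point of height $\le B$ that lies on some $K$-hyperplane lies on one of them.*

*Proof.* The $K$-conjugates of the point span a proper subspace defined over $K$. It is spanned by at most $N$ conjugates, so its Plücker height is at most $NB+\log N!$. By Northcott's theorem there are finitely many such subspaces. ∎

The following is an analogue of Halphen's principle that a space curve of large genus lies on a surface of small degree.

**Lemma 1.3.2.** *Given $\theta,B>0$ and an integer $k$, there are $n_0$ and a finite set $\mathcal P\subset\mathbb Q[T_1,T_2]\setminus\{0\}$ with the following property. Let $L$ be a number field of degree $n\ge n_0$, generated by $k$ elements of height $\le B$, with $\log|\operatorname{disc}L|\ge\theta n^2$. Then any $a,b\in L$ of height $\le B$ satisfy $P(a,b)=0$ for some $P\in\mathcal P$.*

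*Proof.* Choose $D$ with $4(2D+k)B/D^2<\theta/2$. By Lemma 1.3.1, it suffices to show that the $a^ib^j$ with $0\le i,j<D$ are linearly dependent over $\mathbb Q$. Suppose not. Let $W$ be the $\mathbb Q$-span of these monomials and the $k$ generators. Write $W^j$ for the span of the $j$-fold products.

The linear Kneser theorem [HLX] states that, for non-zero $\mathbb Q$-subspaces $S,T\subseteq L$,
$$\dim ST\ge\dim S+\dim T-[L':\mathbb Q],$$
where $L'$ is the subfield stabilizing $ST$. Take $S=W^j$ and $T=W$. If $W^{j+1}\ne L$, then $W^{j+2}$ strictly contains $W^{j+1}$, because $W$ contains $1$ and generates $L$. Both are $L'$-vector spaces, so
$$\dim W^{j+2}\ge\dim W^{j+1}+[L':\mathbb Q]\ge\dim W^j+D^2.$$
Hence $W^J=L$ for $J=2\lceil n/D^2\rceil$. Thus $L$ has a basis $\omega_1,\dots,\omega_n$ consisting of $J$-fold products of our spanning elements, and $h(\omega_1:\dots:\omega_n)\le J(2D+k)B$.

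We now argue as in [Si]. If $\mathfrak a$ is the fractional ideal generated by the $\omega_j$, Hadamard's inequality gives
$$|\operatorname{disc}L|\,N(\mathfrak a)^2\le|\det(\sigma\omega_j)|^2\le n^n\prod_\sigma\max_j|\sigma\omega_j|^2 .$$
Consequently
$$\theta n^2\le2n\,h(\omega_1:\dots:\omega_n)+n\log n\le4n(n/D^2+1)(2D+k)B+n\log n.$$
This fails for large $n$. ∎

## 2. Filtrations on arithmetic surfaces

In this section $S$ is a regular arithmetic surface and $\bar E$ is a Hermitian vector bundle of rank $r$ on $S$. Given a filtration $0=F_0\subsetneq\dots\subsetneq F_l=E$ by saturated subsheaves, we equip the quotients with the induced metrics and put
$$r_i=\operatorname{rk}(F_i/F_{i-1}),\qquad \xi_i=\frac{\hat c_1(\overline{F_i/F_{i-1}})}{r_i}-\frac{\hat c_1(\bar E)}r\in\widehat{\operatorname{CH}}{}^1(S)_{\mathbb Q}.$$
Then $\sum r_i\xi_i=0$. For related geometric statements, see [HL, §7.3] and [Mo3, §2].

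**Proposition 2.1.** *If $\hat\delta(\bar E)>0$, there is such a filtration, with $l\ge2$ and each $(F_i)_K$ a term of the Harder–Narasimhan filtration of $E_K$, for which*
$$\xi_i-\xi_{i+1}\in\hat C_{++}\quad(1\le i<l),\qquad\sum r_i\xi_i^2\ge2\hat\delta(\bar E).$$

*Proof.* Start with the saturation of the whole Harder–Narasimhan filtration. Repeated use of [Mo2, Lemma 3.1] gives
$$\hat\delta(\bar E)\le\sum\hat\delta(\overline{F_i/F_{i-1}})+\tfrac12\sum r_i\xi_i^2 .$$
A Hermitian bundle with geometrically semistable generic fiber has $\hat\delta\le0$ by [Mo1]. Passing to the double dual does not decrease $\hat\delta$, so the first sum is $\le0$.

The degrees $\deg_K\xi_i$ are strictly decreasing. If $(\xi_i-\xi_{i+1})^2\le0$, delete $F_i$. The degrees remain strictly decreasing, and $\sum r_j\xi_j^2$ changes by
$$-\frac{r_ir_{i+1}}{r_i+r_{i+1}}(\xi_i-\xi_{i+1})^2\ge0 .$$
Continue until no deletion is possible. The sum is still positive, so $l\ge2$. ∎

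**Proposition 2.2.** *Let $H$ be a rational class in $\hat C_{++}$ for which (0.1) holds on $S$. If $t\ge0$ and $2\hat\delta(\bar E)>rct\,H^2$, then the filtration of Proposition 2.1 satisfies $\xi_1-tH\in\hat C_{++}$.*

*Proof.* Put $\langle\xi,\zeta\rangle=\xi\cdot\zeta/H^2$, and write $\xi=\langle\xi,H\rangle H+\xi'$. By the Hodge index theorem (see [Mo2, §1.1]), $|\xi'|=\sqrt{-\langle\xi',\xi'\rangle}$ is a seminorm on $H^\perp$, and $\hat C_{++}$ is defined by $\langle\xi,H\rangle>|\xi'|$.

Let $z=\xi_1'/|\xi_1'|$, or $z=0$ if $|\xi_1'|=0$. Define
$$u(\xi)=\langle\xi,H+z\rangle,\qquad v(\xi)=\langle\xi,H-z\rangle .$$
By the Cauchy–Schwarz inequality, $\langle\xi,\xi\rangle\le u(\xi)v(\xi)$, and $u,v$ are non-negative on $\hat C_{++}$ and on nef classes. In particular $u(\xi_i)$ and $v(\xi_i)$ decrease with $i$.

Take a regular model $S'\to S$ on which $(F_{l-1})_K$ extends to a subbundle. By (0.1), $\xi_l+cH$ is the push-forward of a nef class on $S'$. The preceding remarks, applied on $S'$, and the projection formula give $v(\xi_l)+c\ge0$. Therefore
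$$rct<\sum r_i\langle\xi_i,\xi_i\rangle\le\sum r_iu(\xi_i)\bigl(v(\xi_i)+c\bigr)\le u(\xi_1)\sum r_i\bigl(v(\xi_i)+c\bigr)=rc\,u(\xi_1).$$
Since $u(\xi_1)=\langle\xi_1,H\rangle-|\xi_1'|$, this is the assertion. ∎

## 3. Finiteness of subspaces in fibers

We return to $X$, $\bar E$ and $H$. A *quadratic class* is a real homogeneous polynomial of degree two in arithmetic Chern classes. This section is devoted to the following statement. It will be essential that $\mathcal F$ does not depend on $X'$ or $A$.

**Theorem 3.1.** *For every rational $C\ge1$ there is a finite set $\mathcal F$ of non-zero subspaces of $E_\eta$ with the following property. Suppose we are given:*

- *a model $X'$ and an ample class $A$ on it, with $A-H$ nef and $A\le CH$;*
- *finitely many classes $M_j$ on $X'$ with $M_j\cdot A^d<0$;*
- *a quadratic class $\gamma$ on $X'$ with $\gamma\cdot A^{d-1}>0$;*
- *a dense open set $U\subseteq X_K$ over which $X'\to X$ is an isomorphism.*

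*Then there are an arithmetic surface $Y\subseteq X'$ with $(\gamma)_Y>0$ and infinitely many closed points $x\in Y_K\cap U$ such that:*

1. *$h_{M_j}(x)<0$ for all $j$;*
2. *every non-zero $K(x)$-subspace $W\subseteq E_x$ with $\hat\mu(\bar W)-\hat\mu(\bar E_x)\ge-Ch_H(x)$ is the fiber at $x$ of a member of $\mathcal F$.*

We begin with an arithmetic Bertini lemma of the kind found in [Mo3], [Cha] and [QY]. We need to impose congruences to an exponentially large modulus, so we include a proof.

**Lemma 3.2.** *Let $Y$ be an arithmetic variety and $A$ an ample Hermitian line bundle whose underlying bundle is very ample. There is $\kappa>0$ with the following property. For each large $m$, let $1\le N_m\le e^{\kappa m}$ be an integer. Let $s_m^0\in H^0(Y,mA)$ be a section that vanishes identically on no component of a fiber over a prime dividing $N_m$. Then for large $m$ there are $s_m\in s^0_m+N_mH^0(Y,mA)$ such that:*

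1. *$\operatorname{div}(s_m)$ has no vertical component and has smooth generic fiber;*
2. *$\frac1m\log\|s_m\|\to0$ in $L^1(Y(\mathbb C))$.*

*Proof.* Put $n=\dim Y_K$. The section ring of $A$ is finite over a subring generated by sections of sup norm $<1$. Hence, for some $\kappa>0$ and all large $m$, the group $H^0(Y,mA)$ is generated by $m^{O(1)}$ sections $e_i$ of sup norm $\le e^{-3\kappa m}$.

Let $(f_i)$ be an $L^2$-orthonormal basis of $H^0(Y,mA)\otimes_{\mathbb Z}\mathbb R$. The function $b_m=\sum\|f_i\|^2$ lies between two positive constant multiples of $m^n$ [Ti]. Let $\sigma=\sum g_if_i$, with independent standard real Gaussian variables $g_i$. At each point, $\|\sigma\|/\sqrt{b_m}=|\sum g_iz_i|$ for a complex unit vector $(z_i)$. Its real or imaginary part has length $\ge1/\sqrt2$. So the expectation of $\bigl|\log(\|\sigma\|/\sqrt{b_m})\bigr|$ is bounded by an absolute constant. We may therefore fix real sections $\sigma_m$ with $\frac1m\log\|\sigma_m\|\to0$ in $L^1$.

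Write $\sigma_m-s_m^0=N_m\sum\lambda_ie_i$ with $\lambda_i\in\mathbb R$. Put $R=m^{n+1}$, and consider
$$s=s_m^0+N_m\sum(\lfloor\lambda_i\rfloor+a_i)e_i,\qquad a_i\in\{0,\dots,R-1\}.$$
All these sections satisfy $\|s-\sigma_m\|_{\sup}\le e^{-\kappa m}$ for large $m$.

The functions $\frac1m\log\|\sigma_m\|$ and $\frac1m\log\|s\|$ become plurisubharmonic after adding a fixed local potential. Hartogs' lemma gives $\sup\frac1m\log\|\sigma_m\|\le o(1)$. Hence, for any choice of the $a_i$, the functions $\frac1m\log\|s\|$ are bounded above by $o(1)$ and tend to $0$ in measure. By compactness of subharmonic functions [Hö, §3.2], they tend to $0$ in $L^1$. Thus (2) always holds.

To obtain (1), choose the $a_i$ independently and uniformly. Over $\bar K$, the sections with singular divisor lie in a hypersurface of degree $O(m^n)$ (see [Mo3, Theorem 4.2]). So the generic fiber of $\operatorname{div}(s)$ is singular with probability $O(m^n/R)=o(1)$.

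Since $\|s\|_{\sup}\le e^m$, the height of $\operatorname{div}(s)$ with respect to $A$ is at most $C'm$ for a constant $C'$. A vertical component over $p$ contributes at least $\log p$ to this height, so $p\le e^{C'm}$. Also $p\nmid N_m$.

Let $\Theta$ be a component of the fiber over such a prime. Two sections of $A$ have a transcendental ratio on $\Theta$. Hence some $m+1$ of the $e_i$ have $\mathbb F_p$-independent restrictions to $\Theta$. It follows that $s|_\Theta=0$ with probability at most $(1/p+1/R)^{m+1}$. The number of components of a fiber is bounded by its degree, which does not depend on $p$. Finally,
$$\sum_{p\le e^{C'm}}(1/p+1/R)^{m+1}\le m(1/2+1/m)^{m+1}+e^{C'm}(2/m)^{m+1}\longrightarrow0 .$$
So (1) holds for some choice. ∎

**Corollary 3.3.** *Let $A$ be ample on a model $X'$, and let $U\subseteq X'_K$ be dense and open. Let $\gamma_1,\dots,\gamma_q$ be quadratic classes with $\gamma_i\cdot A^{d-1}>0$. Then there are arithmetic varieties $X'=Y_d\supset\dots\supset Y_1$, all meeting $U$, with $(\gamma_i)_{Y_1}>0$ for every $i$. Here $Y_{n-1}$ is the divisor of a section of $m_nA$ on $Y_n$, and the $m_n$ can be taken arbitrarily large.*

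*Proof.* Apply Lemma 3.2 successively to a multiple of $A$, with $N_m=1$. In dimension $\ge2$ a smooth ample divisor is geometrically connected, and it meets $U$ if its degree is large. By (1.1.6) and Lemma 3.2 (2),
$$\frac1{m_n}(\gamma_i\cdot A^{n-2})_{Y_{n-1}}\longrightarrow(\gamma_i\cdot A^{n-1})_{Y_n}.$$
So positivity is preserved at each step. ∎

Let $\psi$ be a rational function on a smooth projective $K$-variety of dimension $n$ with an ample $\mathbb Q$-divisor $A$. We write
$$\rho(\psi)=\frac{(\psi)_\infty\cdot A^{n-1}}{A^n}$$
for the normalized degree of its polar divisor. The next lemma uses the vector bundle method of Reider and Lazarsfeld for extending pencils (cf. [Pa]).

**Lemma 3.4.** *Let $T$ be a smooth geometrically connected projective $K$-variety of dimension $n\ge2$, and $A$ an ample $\mathbb Q$-divisor. Let $Z\in|mA|$ be smooth, with $m>4b>0$. Then every $\psi\in K(Z)$ with $\rho(\psi)\le b$ is the restriction of some $\tilde\psi\in K(T)$, regular at the generic point of $Z$, with $\rho(\tilde\psi)\le2b$.*

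*Proof.* Put $P=(\psi)_\infty$. The map $\mathcal O_T^2\to\mathcal O_Z(P)$, $(u,v)\mapsto u-\psi v$, is surjective outside codimension three in $T$. Its kernel $G$ is reflexive, with $c_1(G)=-Z$ and
$$c_2(G)\cdot A^{n-2}=P\cdot A^{n-2}\le bmA^n.$$
Thus $(4c_2(G)-c_1(G)^2)\cdot A^{n-2}<0$, and $G$ is not slope semistable by Bogomolov's inequality [HL, §7.3].

Let $\mathcal O(-D)\subset G$ be the maximal destabilizing subsheaf. It is defined over $K$ and is given by a non-zero pair $(u,v)$ of sections of $\mathcal O(D)$. Put $k=D\cdot A^{n-1}$, so that $0\le k<mA^n/2$. The Hodge index theorem gives $D^2\cdot A^{n-2}\le k^2/A^n\le km/2$. Hence
$$bmA^n\ge c_2(G)\cdot A^{n-2}\ge D\cdot(Z-D)\cdot A^{n-2}\ge km/2,$$
that is, $k\le2bA^n$. For degree reasons, no non-zero section of $\mathcal O(D)$ vanishes on $Z$. Since $u=\psi v$ on $Z$, we get $v|_Z\ne0$, and $\tilde\psi=u/v$ works. ∎

We next pass from a curve to a point.

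**Proposition 3.5.** *Let $S$ be a normal arithmetic surface, $A$ an ample class on $S$ with $A-c_0\mathbf 1$ nef, and $B>0$. There are closed points $x_m\in S_K$, with degrees tending to infinity, such that:*

1. *$h_M(x_m)\to(M\cdot A)/(\mathbf 1\cdot A)$ for every class $M$ on $S$;*
2. *every element of $K(x_m)$ of height $\le B$ equals $\psi(x_m)$ for some $\psi\in K(S)$, regular at $x_m$, with $\rho(\psi)\le(B+1)/c_0$.*

*Proof.* Multiplying $A$ and $c_0$ by the same integer, we may assume that Lemma 3.2 applies, with constant $\kappa$. Let $g$ be the genus of $S_K$.

Choose generators $y_1,\dots,y_k$ of the $\mathbb Q$-algebra of functions on an affine open subset of $S_K$, with $y_1$ non-constant. There is $B'\ge B$ such that $h(y_i(x))\le B'$ whenever $h_A(x)\le A^2/(\mathbf 1\cdot A)+1$. Let $\mathcal P$ be given by Lemma 1.3.2 for $B'$, $k$ and
$$\theta=\frac{\kappa}{4[K:\mathbb Q]^2\deg A_K}.$$
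Factor the polynomials $P(y_1,T)$, for $P\in\mathcal P$, over $K(S)$. Let $\Psi_0$ be the finite set of their roots in $K(S)$. Let $\mathcal Q$ be the finite set of their monic irreducible factors of degree $\ge2$.

Fix a prime $\mathfrak q$ of good reduction. Let $\Sigma\subset S$ be the finite set consisting of the indeterminacy points of the maps $\psi:S\dashrightarrow\mathbb P^1$ for $\psi\in\Psi_0$, and of the closed points of $S_{\mathfrak q}$ of degree $\le2g$ over $O_K/\mathfrak q$.

For $Q\in\mathcal Q$, the Galois group of $Q$ acts transitively on the roots, so it contains an element with no fixed root. By Chebotarev's theorem for arithmetic schemes [Se], there is a Zariski dense set of closed points $z\in S$ at which the coefficients of $Q$ are regular and $Q(z,T)$ has no root in the residue field. Choose such points $z_Q$, distinct, on smooth fibers and outside $\Sigma$.

Let $N_0$ be the product of the residue characteristics of the points of $\Sigma$ and of the $z_Q$. Enlarge $\Sigma$, avoiding the $z_Q$, by one closed point on each component of each fiber over a prime dividing $N_0$. We impose the following condition on $s\in H^0(S,mA)$.

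**(a)** The section $s$ vanishes at no point of $\Sigma$, and its restriction to the fiber through each $z_Q$ has a simple zero at $z_Q$.

This depends only on $s$ modulo $N_0$, and it can be satisfied for large $m$ by Serre vanishing.

For large $m$, choose a prime $p\in[e^{\kappa m/3},2e^{\kappa m/3}]$. Then $p\nmid N_0$, $p$ is unramified in $K$, and each fiber $S_{\mathfrak p}$ with $\mathfrak p\mid p$ is smooth. By Weil's bound, $S_{\mathfrak p}$ has a rational point $z_{\mathfrak p}$. Choose regular parameters $(p,\pi)$ of $S$ and a trivialization of $mA$ at this point. Put $\ell=m\deg A_K-2g$. The second condition is the following.

**(b)** At each $z_{\mathfrak p}$ we have $s\equiv\pi^\ell-p\pmod{(p^2,\pi^{\ell+1})}$.

It can be satisfied because $H^0(S,mA)$ surjects onto $\bigoplus_{\mathfrak p}\mathcal O_{z_{\mathfrak p}}/(p^2,\pi^{\ell+1})$. Indeed, by Nakayama's lemma this can be checked modulo $p$. There it follows from $H^1(S,mA)=0$ and from the fact that $mA-(\ell+1)z_{\mathfrak p}$ has degree $2g-1$ on $S_{\mathfrak p}$.

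By the Chinese remainder theorem and Lemma 3.2 with $N_m=N_0p^2$, there are sections $s_m$ satisfying (a), (b) and both conclusions of that lemma.

**Claim 3.5.1.** *For large $m$, the divisor of $s_m$ is the closure of one point $x_m$, and $\log|\operatorname{disc}K(x_m)|\ge\theta[K(x_m):\mathbb Q]^2$.*

By (b), $\mathcal O_{z_{\mathfrak p}}/(s_m)$ is a discrete valuation ring with uniformizer $\pi$, in which $p$ has valuation $\ell$. So some point $x_m$ of $\operatorname{div}(s_m)_K$ has a place of ramification index $\ell$ over $\mathfrak p$. Any other point of this divisor would have degree $\le2g$. Its closure would then meet $\Sigma$ over $\mathfrak q$, contrary to (a). Hence $[K(x_m):K]=m\deg A_K$, and
$$\log|\operatorname{disc}K(x_m)|\ge(\ell-1)\log p\ge\tfrac14\kappa m^2\deg A_K .$$
This proves the claim.

Assertion (1) now follows from (1.1.6), since $[K(x_m):\mathbb Q]=m\,(\mathbf 1\cdot A)$. In particular $h(y_i(x_m))\le B'$ for large $m$, so Lemma 1.3.2 applies to $K(x_m)$.

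Let $a\in K(x_m)$ have height $\le B$. Then $P(y_1(x_m),a)=0$ for some $P\in\mathcal P$. For large $m$ all our factorizations specialize at $x_m$, with non-zero leading coefficients. By (a), $\mathcal O_{z_Q}/(s_m)$ is a discrete valuation ring with fraction field $K(x_m)$ and with the residue field of $z_Q$. A root of the monic polynomial $Q(x_m,T)$ in $K(x_m)$ would therefore reduce to a root of $Q(z_Q,T)$, which is impossible. Thus $a=\psi(x_m)$ with $\psi\in\Psi_0$.

It remains to bound $\rho(\psi)$. Let $M_\psi$ be the pull-back of the Fubini–Study bundle $\overline{\mathcal O(1)}$ to the closure of the graph of $\psi$. It is nef, and $h_{M_\psi}(x_m)\le h(\psi(x_m))+\frac12\log2$. Since $s_m$ does not vanish on $\Sigma$, formula (1.1.6) also applies on this graph. It gives
$$h_{M_\psi}(x_m)\longrightarrow\frac{M_\psi\cdot A}{\mathbf 1\cdot A}\ge c_0\frac{M_\psi\cdot\mathbf 1}{\mathbf 1\cdot A}=c_0\,\rho(\psi).$$
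As $\Psi_0$ is finite, (2) holds for all large $m$. ∎

*Proof of Theorem 3.1.* We first define $\mathcal F$. Fix a rational number $B_0>C^dH^{d+1}/(\mathbf 1\cdot H^d)$, and put
$$B=r(2c_1+C)B_0,\qquad b=(B+1)/c_0 .$$
Choose $k$ such that $kH_K$ is very ample and every $\psi\in K(X)$ with
$$(\psi)_\infty\cdot H_K^{d-1}\le2^{d-1}b\,C^dH_K^d\tag{3.6}$$
has the form $u/v$ with $u,v\in H^0(X_K,kH_K)$. This is possible because, by generic projection, a divisor of bounded degree is contained in a hypersurface section of bounded degree.

Let $(f_i)$ be a basis of $H^0(X_K,kH_K)$. If $h_H(x)\le B_0$ and $h(a)\le B$, then the projective point with coordinates $f_i(x)$ and $af_i(x)$ has bounded height. Lemma 1.3.1 therefore provides a finite set $\mathcal R$ of non-zero pairs of sections of $kH_K$ with the following property. For such $x$ and $a$, if $u(x)=av(x)$ holds for some non-zero pair $(u,v)$, then it holds for a pair in $\mathcal R$. Put
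$$\Psi=\{0,1\}\cup\{u/v\mid(u,v)\in\mathcal R,\ v\ne0\}.$$
The maps $\phi_i$ of §1.2 identify subspaces of $E_\eta$ with subspaces of $K(X)^r$. Let $\mathcal F$ consist of the non-zero subspaces whose reduced echelon matrix has entries in $\Psi$.

Now let $X'$, $A$, $M_j$, $\gamma$ and $U$ be given. Shrink $U$ so that, on $U$, the $\phi_i$ are independent, $\hat\mu(\bar E_x)\ge-c_1h_H(x)$, and no non-zero section occurring in $\mathcal R$ vanishes. By (1.1.1), $(H-B_0\mathbf 1)\cdot A^d<0$, so we may add $H-B_0\mathbf 1$ to the $M_j$.

Apply Corollary 3.3 to $\gamma$ and the classes $-M_j\cdot A$, with all $m_n>2^{d+1}b$. Put $Y=Y_1$, and apply Proposition 3.5 to the normalization of $Y$. All but finitely many of the resulting points $x$ lie in $U$ and satisfy (1). In particular $h_H(x)\le B_0$.

**Claim 3.7.** *Every $a\in K(x)$ of height $\le B$ is the value at $x$ of an element of $\Psi$.*

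By Proposition 3.5, $a$ is the value of a function on $Y_K$ with $\rho\le b$. Applying Lemma 3.4 a total of $d-1$ times, we lift it to a function $\psi$ on $X'_K$ with $\rho(\psi)\le2^{d-1}b$. Since $A_K-H_K$ is nef and $CH_K-A_K$ is effective, $\psi$ satisfies (3.6). Write $u=\psi v$ with a non-zero pair of sections of $kH_K$. Restricting this identity successively to $Y_{d-1},\dots,Y_1$ and $x$ gives $u(x)=av(x)$. The same relation then holds for a pair in $\mathcal R$. For that pair $v(x)\ne0$, by the choice of $U$. This proves the claim.

Let $W$ be as in (2), of dimension $q$. Its Plücker coordinates are the $\phi_I(w)$, where $0\ne w\in\det W$. At every place $\|\phi_I(w)\|\le\|w\|$. So the Plücker point has height at most
$$qc_1h_H(x)-q\hat\mu(\bar W)\le q(2c_1+C)h_H(x)\le B .$$
The free entries of the reduced echelon matrix of $W$ are, up to sign, ratios of Plücker coordinates. Lifting them by Claim 3.7 gives $F\in\mathcal F$ with $F_x=W$. ∎

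We record a consequence, which is close to the finiteness theorems of [Mo2, §2] and [Mo7].

**Corollary 3.8.** *For each rational $C\geq1$, only finitely many $F$ satisfy $\hat d(F)\ge-CH$.*

*Proof.* Take finitely many distinct such $F$. On a small open set $U$ their fibers are distinct and satisfy the slope condition in Theorem 3.1 (2). Applying that theorem with $A=H$ and $\gamma=H^2$, we see that their number is at most $\#\mathcal F$. ∎

## 4. Proof of Bogomolov instability (Theorems A and B)

We first construct a polarization by convex separation.

**Lemma 4.1.** *For every rational $t\ge\tau$ there is a polarization $\alpha$ with $\alpha(\hat d(F))\le t$ for all $F$.*

*Proof.* Let $\mathcal K\subset V$ be the convex cone generated by the effective classes and the classes $tH-\hat d(F)$. It contains no negative multiple of $H$. Otherwise a rational convex combination of the $\hat d(F)$ would be $\ge t'H$ with $t'>t$, contrary to Lemma 1.2.2.

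Hence $p(M)=\inf\{a\in\mathbb Q\mid aH-M\in\mathcal K\}$ is finite and sublinear. The Hahn–Banach theorem, which holds for real valued forms on $\mathbb Q$-vector spaces, gives a linear $\alpha\le p$. Since $p(\pm H)\le\pm1$, we have $\alpha(H)=1$. Since $p(-M)\le0$ for $M\in\mathcal K$, we have $\alpha\ge0$ on $\mathcal K$. ∎

Next we replace $\alpha$ by intersection products, by maximizing a volume. This device is familiar from the duality between pseudo-effective and movable classes; for arithmetic versions see [Ik] and [Sz]. We need it with uniform bounds.

**Lemma 4.2.** *Let $t>\tau$ be rational. There are a rational $C$ and classes $A_n\in V$, with $A_n-H$ nef and $A_n\le CH$, such that for each $F$*
$$(\hat d(F)-tH)\cdot A_n^d<0\qquad\text{for all large }n.$$

*Proof.* Choose rational numbers $\tau<t_1<t_2<t$, and let $\alpha_1$ be given by Lemma 4.1 for $t_1$. For a small rational $\theta>0$, the polarization
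$$\alpha(M)=(1-\theta)\alpha_1(M)+\theta\,M\cdot H^d/H^{d+1}$$
satisfies $\alpha(\hat d(F))\le t_2$ for all $F$, by (1.2.1).

Let $\mathcal N$ be the set of nef $P\in V$ with $\alpha(P)\le1$. It contains $H$. A polarization is non-negative on nef classes, so (1.1.5) gives $P\le C_1H$ for all $P\in\mathcal N$, where $C_1=(d+2)/\theta$. Thus $v=\sup_{P\in\mathcal N}P^{d+1}$ is positive and finite. Choose $P_n\in\mathcal N$ with $P_n^{d+1}\to v$.

**Claim 4.2.1.** *If $\alpha(M)\le0$, then $\limsup_n M\cdot P_n^d\le0$.*

Write $M=M_1-M_2$ with $M_1,M_2$ nef, and let $0<s\le1$ be rational. Every nef class below $P_n+sM$ belongs to $\mathcal N$. So (1.1.3) and (1.1.2) give
$$v\ge(P_n+sM_1)^{d+1}-(d+1)s\,(P_n+sM_1)^d\cdot M_2\ge P_n^{d+1}+(d+1)s\,M\cdot P_n^d-C_Ms^2 .$$
Here $C_M$ is independent of $n$ and $s$, because $P_n\le C_1H$. Letting $n\to\infty$ and then $s\to0$ proves the claim.

Apply the claim to $M=\hat d(F)-t_2H$. Since $H\cdot P_n^d\ge P_n^{d+1}/C_1$, we obtain
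$$\limsup_n\,(\hat d(F)-tH)\cdot P_n^d\le-(t-t_2)v/C_1 .$$
For rational $a>0$, the difference $(P_n+aH)^d-P_n^d$ is a sum of products of nef classes. So (1.2.1) yields
$$(\hat d(F)-tH)\cdot\bigl((P_n+aH)^d-P_n^d\bigr)\le2c_1\bigl((C_1+a)^d-C_1^d\bigr)H^{d+1}.$$
Choose $a$ so small that the right side is less than $(t-t_2)v/C_1$. This choice does not depend on $F$ or $n$. Then $A_n=H+P_n/a$ and $C=1+C_1/a$ have the required properties. ∎

**Proposition 4.3.** *Let $t>\tau$ be rational and $U\subseteq X_K$ dense and open. Let $\gamma$ be a quadratic class on $X$ with $\gamma\cdot A^{d-1}>0$ for every ample $A$ on every model. Then there is a morphism $S\to X$ from a regular arithmetic surface, birational onto its image, with $(\gamma)_S>0$, whose image contains infinitely many closed points $x$ of $U$ with $\nu(x)<t\,h_H(x)$.*

*Proof.* Take $C$ and $A_n$ from Lemma 4.2, and let $\mathcal F$ be the set given by Theorem 3.1 for $C+1$. Since $\mathcal F$ is finite, we can fix $n$ with $(\hat d(F)-tH)\cdot A_n^d<0$ for all $F\in\mathcal F$.

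Choose a model $X'$ on which $A_n$ is defined and all members of $\mathcal F$ are subbundles. Add to $A_n$ a small multiple of an ample class on $X'$. The result $A$ is ample, $A-H$ is nef, $A\le(C+1)H$, and the strict inequalities persist.

After shrinking $U$, apply Theorem 3.1 to the classes $\hat d(F)-tH$ for $F\in\mathcal F$. At each of the points $x$ obtained, a subspace of maximal slope has the form $F_x$ with $F\in\mathcal F$. Thus
$$\nu(x)=h_{\hat d(F)}(x)<t\,h_H(x).$$
Take for $S$ a desingularization of $Y$. ∎

### 4.4. Proof of Theorem B

If $\hat d(F_\bullet)\ge tH$ for a flag with rational weights, then on a dense open set
$$\nu(x)\ge\sum w_ih_{\hat d(F_i)}(x)\ge t\,h_H(x).$$
So the left side of the formula is at least $\tau$. Proposition 4.3, with $\gamma=H^2$, shows that it is at most $\tau$.

If $\hat d(F_\bullet)-tH$ is pseudo-effective, rational approximation of the weights gives $t\le\tau$. It remains to find a flag for $t=\tau$.

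Choose flags with rational weights and rational numbers $t_n\geq0$ such that
$$\sum_{k=1}^r w_{n,k}\,\hat d(F_{n,k})\ge t_nH,\qquad t_n\to\tau .$$
By allowing zero weights, we have arranged that $\operatorname{rk}F_{n,k}=k$. Passing to a subsequence, we may assume that $w_{n,k}\to w_k$.

By (1.2.1), $w_{n,k}\hat d(F_{n,k})\ge-2c_1H$. So if $w_k>0$, Corollary 3.8 lets us assume that $F_{n,k}=F_k$ is independent of $n$. Using (1.2.1) again,
$$\sum_{w_k>0}w_{n,k}\,\hat d(F_k)\ge\Bigl(t_n-2c_1\sum_{w_k=0}w_{n,k}\Bigr)H .$$
In the limit, $\sum_{w_k>0}w_k\hat d(F_k)-\tau H$ is pseudo-effective. ∎

### 4.5. Proof of Theorem A

The assertion for regular surfaces is Proposition 2.2. For the general assertion it suffices, by §4.4, to show that $\tau\ge2\epsilon/(rc)$.

Suppose that there is a rational $t$ with $\tau<t<2\epsilon/(rc)$. By (0.2), the class
$$\gamma=2\hat\delta(\bar E)-rct\,H^2$$
satisfies the hypothesis of Proposition 4.3. Let $S\to X$ be the resulting surface. On $S$, the class $H$ lies in $\hat C_{++}$, condition (0.1) still holds, and $2\hat\delta(\bar E)>rct\,H^2$.

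Proposition 2.2 gives a saturated subsheaf $F_1$ of the pull-back of $E$ with $\xi_1-tH\in\hat C_{++}$. By (1.1.4), this class is effective. The map $\det F_1\to\bigwedge^{r_1}E$ is defined on all of $S$ and is isometric at infinity. Therefore
$$\nu(x)\ge h_{\xi_1}(x)\ge t\,h_H(x)$$
for all but finitely many closed points $x\in S_K$. This contradicts the choice of $S$. ∎

### 4.6. Proof of Corollary C

Condition (1) means that $\tau>0$, so it is equivalent to (3) by Theorem B. If $\tau>0$, there are a flag with rational weights and $t>0$ with $\hat d(F_\bullet)\ge tH$. Every polarization is then positive on some $\hat d(F_i)$, which gives (2). If $\tau=0$, Lemma 4.1 with $t=0$ shows that (2) fails. ∎

## 5. Examples

**Example 5.1 (the constant is optimal).** On any $X$, let $\bar E$ be the orthogonal sum of $r-1$ copies of $H$ and the trivial Hermitian line bundle. Its exterior powers are orthogonal sums of nef line bundles, so every $\det\bar Q_k$ is nef. Hence (0.1) holds with $c=(r-1)/r$. Moreover $\hat\delta(\bar E)=\epsilon H^2$ with $\epsilon=(r-1)/(2r)$. At every point $\nu(x)=h_H(x)/r$. By Theorem B,
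$$\tau=\frac1r=\frac{2\epsilon}{rc}.$$

In the next two examples $X$ is a product of copies of $\mathbb P^1_{\mathbb Z}$. We let $H_j$ be the pull-back of an ample Hermitian line bundle on the $j$-th factor, and $H=\sum H_j$.

**Example 5.2 (uniformity is needed).** Take two factors, and let $\bar E$ be the orthogonal sum of $H_1$ and the trivial Hermitian line bundle. Then $\hat\delta(\bar E)=H_1^2/4$. Every ample class $A$ on a model dominates a positive multiple of $H$, so $\hat\delta(\bar E)\cdot A>0$. On the other hand $\nu=h_{H_1}/2$, and $\nu/h_H$ takes arbitrarily small values on every dense open set. Thus no weighted flag has a big class.

**Example 5.3 (flags are needed).** Choose $n$ with $\lambda=\sum_{j\le n}1/j>8$. Put $r=2n$ and
$$w=\bigl(1,2^{-1/2},\dots,n^{-1/2},-n^{-1/2},\dots,-2^{-1/2},-1\bigr).$$
This vector lies in the hyperplane $\Pi\subset\mathbb R^r$ of vectors with coordinate sum zero, and $|w|^2=2\lambda$.

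For $\emptyset\ne I\subsetneq\{1,\dots,r\}$, let $e_I$ be the orthogonal projection to $\Pi$ of the indicator vector of $I$. If $k=\#I\le n$, then $|\langle w,e_I\rangle|\le2\sqrt k$ and $|e_I|^2\ge k/2$. Passing to the complement changes the sign of $e_I$. So for all $I$,
$$\cos^2\angle(w,e_I)\le4/\lambda<1/2 .$$
Replace $w$ by a nearby rational vector in $\Pi$. Its projection to $\Pi\cap e_I^\perp$ then makes an angle less than $\pi/4$ with it. Let $v_I\in\mathbb Z^r$ be a positive multiple of this projection. We have
$$\sum_iv_{I,i}=0,\qquad\sum_{i\in I}v_{I,i}=0,\qquad\langle v_I,v_J\rangle\ge1 .$$

Take one factor $\mathbb P^1_{\mathbb Z}$ for each $I$. Put $L_i=\sum_Iv_{I,i}H_I$, and let $\bar E$ be the orthogonal sum of the $L_i$. Then $\hat c_1(\bar E)=0$ and
$$2\hat\delta(\bar E)=\sum_iL_i^2=\sum_{I,J}\langle v_I,v_J\rangle\,H_I\cdot H_J .$$
Hence (0.2) holds with $\epsilon=1/2$, and some weighted flag has a big class.

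However, let $F$ be a subspace of rank $0<k<r$. Some coordinate projection is non-zero on $\det F$, so $k\,\hat d(F)\le\sum_{i\in I}L_i$ for some $I$ with $\#I=k$. The right side has degree zero along the $I$-th factor. Therefore no single class $\hat d(F)$ is big.
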